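# Quad systems, the speed of symmetries and the necessity of integrability conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study autonomous quad systems with any number of components and with Jacobian matrices that may all be singular. To each symmetry we attach its speed, which equals its order unless its leading term is nilpotent. We prove that a system without first integrals whose symmetries have unbounded speed admits a non-nilpotent formal recursion operator. The integrability conditions obtained by assuming such an operator are therefore necessary. The symmetries need not commute, their leading matrices need not be invertible or diagonalisable, and the gaps between their orders are arbitrary. Scalar equations and a discrete Toda system illustrate the results.

## 1 Introduction

In the symmetry approach a difference equation is called integrable if it has an infinite hierarchy of symmetries. For scalar quad equations, Mikhailov, Wang and Xenitidis [8] derived integrability conditions and canonical conservation laws from a formal recursion operator; see also [4]. The order of this operator is not known in advance, and it need not be one [9].

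Brady and Xenitidis [3] extended these conditions to systems. They assume that a recursion operator of order one exists, and they analyse invertible Jacobians and two patterns of singular Jacobians separately. Whether a hierarchy forces the existence of such an operator, of any order, is not established there.

The difficulty is that a symmetry gives only an approximate recursion operator, whose order grows with its accuracy. Dividing two approximations gives one of fixed order if their leading terms are invertible and the gaps between the orders are bounded. Roots of formal series in a shift operator do not exist in general [8]. For scalar evolutionary lattices, Adler [1] overcame this by a weak form of root extraction. For evolutionary systems the classical tool is formal diagonalisation [7], which needs a leading matrix with distinct eigenvalues.

Our aim is to prove the implication for quad systems without these restrictions. Theorem 1 shows that, in the absence of first integrals, symmetries of unbounded speed force an exact formal recursion operator. It also recovers the Fréchet derivatives of symmetries from such operators, up to terms of bounded order. For scalar equations we obtain an operator whose order is the greatest common divisor of the orders of the symmetries.

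The step that improves an approximate operator (Lemma 3) adapts Adler's idea of using a commutation relation together with a power. Lemma 1 is a version, over a skew field, of the classical slope decompositions of difference and differential modules [6]. The main additional work is an induction that removes nilpotent leading terms.

Section 2 defines the class of systems and the speed, and introduces two examples. Section 3 states and proves the theorem and then returns to the examples. Section 4 discusses what remains open.

## 2 Quad systems and the speed of symmetries

### 2.1 Notation

We write $\mathbf u_{i,j}=\mathbf u(n+i,m+j)$, where $\mathbf u=\mathbf u_{0,0}$ has $k$ components. The shifts in $n$ and $m$ are $\mathcal S$ and $\mathcal T$.

For a field $\mathcal F$ on which they act, $\mathcal K=\mathcal F((\mathcal S^{-1}))$ is the skew field of series $\sum_{i\le N}f_i\mathcal S^i$, with $\mathcal Sf=\mathcal S(f)\mathcal S$. The order $\operatorname{ord}$ of a series, or of a matrix of series, is the highest power of $\mathcal S$ in it. The coefficient of $\mathcal S^0$ is denoted by $\operatorname{res}$. Derivations and $\mathcal T$ act on series coefficientwise.

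### 2.2 A class of quad systems

Consider $k$ autonomous rational equations
$$\mathbf Q(\mathbf u_{0,0},\mathbf u_{1,0},\mathbf u_{0,1},\mathbf u_{1,1})=\mathbf 0. \tag{1}$$
Put $\mathrm Q_{(p,q)}=\partial\mathbf Q/\partial\mathbf u_{p,q}$ and
$$\mathcal A=\mathrm Q_{(0,0)}+\mathrm Q_{(1,0)}\mathcal S,\qquad \mathcal B=\mathrm Q_{(0,1)}+\mathrm Q_{(1,1)}\mathcal S .$$

**Definition 1.** System (1) is *regular* if the following hold.

1. The components of the $\mathbf u_{i,j}$, subject to (1), generate a field $\mathcal F$ over $\mathbb C$ on which the shifts are automorphisms. All $\mathcal F$-linear relations among their differentials follow from the shifts of $\mathcal A\,d\mathbf u+\mathcal B\,d\mathbf u_{0,1}=\mathbf 0$.
2. The matrices $\mathcal A$ and $\mathcal B$ are invertible over $\mathcal K$.

A *first integral* is a non-constant element of $\mathcal F$ fixed by some $\mathcal S^i\mathcal T^j$ with $j\ne0$.

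The first requirement holds when the system is equivalent to rational expressions for eliminable variables in terms of independent dynamical ones. The second is already needed to write the equation for a recursion operator in [3]. It does not require any Jacobian to be invertible.

Put $\Phi=-\mathcal B^{-1}\mathcal A$, and let $\Omega$ be the space of differentials of $\mathcal F$ over $\mathbb C$. The left $\mathcal K$-space
$$M_Q=\mathcal K\otimes_{\mathcal F[\mathcal S^{\pm1}]}\Omega$$
has the components of $d\mathbf u$ as a basis, and $\mathcal T\,d\mathbf u=\Phi\,d\mathbf u$. The Fréchet derivative of $\mathbf f\in\mathcal F^k$ is defined by $d\mathbf f=\mathbf f_*\,d\mathbf u$. If $\mathbf f$ depends only on the $\mathbf u_{i,0}$, then $\mathbf f_*=\sum_i(\partial\mathbf f/\partial\mathbf u_{i,0})\mathcal S^i$.

### 2.3 Symmetries and conservation laws

A *symmetry* is a vector $\mathbf F\in\mathcal F^k$ with $\mathcal A(\mathbf F)+\mathcal B\mathcal T(\mathbf F)=\mathbf 0$. Equivalently, $\mathbf F=X(\mathbf u)$ for a $\mathbb C$-derivation $X$ of $\mathcal F$ commuting with the shifts. Thus our symmetries are autonomous. The order and leading matrix of $\mathbf F$ are those of $\mathbf F_*$. A *conserved density* is an element $\rho$ with $(\mathcal T-1)\rho\in(\mathcal S-1)\mathcal F$.

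**Definition 2.** The *speed* of a symmetry $\mathbf F=X(\mathbf u)$ is
$$\nu(\mathbf F)=\limsup_{j\to\infty}\frac1j\operatorname{ord}\,(X^j\mathbf u)_* .$$

It measures how quickly the time derivatives of $\mathbf u$ spread along the lattice. If $\mathbf F$ has order $N>0$ and leading matrix $f$, then $\nu(\mathbf F)=N$ unless $f\mathcal S^N$ is nilpotent. In particular, a positive order equals the speed for scalar equations. The triangular flow $u_t=v_{N,0}$, $v_t=0$ does not have positive speed, however large $N$ is.

### 2.4 Examples

#### 2.4.1 First example

Let $k=1$, and let $Q$ be irreducible, affine-linear and dependent on all four arguments. The equation is regular, with $\mathcal F=\mathbb C(u_{i,0},u_{0,j})$, and $\Phi$ has order zero [8].

#### 2.4.2 Second example

For $\gamma\in\mathbb C$ consider
$$u_{0,1}-u_{0,0}-v_{1,0}+v_{0,0}=\gamma,\qquad u_{1,1}v_{1,0}=u_{0,1}v_{1,1}. \tag{2}$$
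Up to a change of lattice basis, this is the discrete-time Toda lattice with a constant spectral shift at each step [10]. For $\gamma=0$, the substitution $u=(\mathcal S-1)z$, $v=(\mathcal T-1)z$ gives the scalar form of the third system in [3].

All four Jacobians are singular, but $\mathcal A$ and $\mathcal B$ are triangular with non-zero diagonals. Solving for $u_{0,1}$ and $v_{0,1}=v\,u_{0,1}/u_{-1,1}$ defines an automorphism $\mathcal T$ of $\mathcal F=\mathbb C(u_{i,0},v_{i,0})$. Hence (2) is regular.

For every $\gamma$ it has the symmetry
$$X(u)=u\,(v_{1,0}-v_{0,-1}),\qquad X(v)=v\,(u_{0,1}-u_{-1,0}). \tag{3}$$
Indeed, the right sides are $(\mathcal S-1)h$ and $(\mathcal T-1)h$ with $h=uv_{0,-1}=u_{-1,0}v$, so the first equation is preserved. The second is preserved because
$$(1-\mathcal S^{-1})\frac{X(u)}u-(1-\mathcal T^{-1})\frac{X(v)}v=-(1-\mathcal S^{-1}\mathcal T^{-1})\gamma=0 .$$

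## 3 Formal recursion operators and integrability conditions

A *formal recursion operator* is a $k\times k$ matrix $\mathfrak R$ over $\mathcal K$ satisfying
$$\mathcal T(\mathfrak R)=\Phi\,\mathfrak R\,\Phi^{-1}. \tag{4}$$
The equations for its coefficients are the integrability conditions of [3, 8, 9].

**Theorem 1.** *Suppose that a regular quad system has no first integrals and has symmetries of arbitrarily large speed.*

*(a) It has a formal recursion operator $\mathfrak R$ with $\lim_{j\to\infty}\operatorname{ord}(\mathfrak R^j)/j>0$.*

*(b) There are a non-zero idempotent formal recursion operator $\mathfrak P$ and a constant $c$ such that every symmetry $\mathbf F$ satisfies*
$$\operatorname{ord}(\mathfrak P\,\mathbf F_*-\mathfrak R_{\mathbf F})\le c$$
*for some formal recursion operator $\mathfrak R_{\mathbf F}$.*

*(c) If symmetries with invertible leading matrix occur in arbitrarily high orders, one can take $\mathfrak P=\mathrm I$ and $\mathfrak R$ invertible.*

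**Corollary 1.** *Under these assumptions $\rho_j=\operatorname{tr}\operatorname{res}\mathfrak R^j$ is a conserved density for every $j\ge1$.*

*Proof.* We have $\mathcal T(\mathfrak R^j)-\mathfrak R^j=[\Phi\mathfrak R^j,\Phi^{-1}]$. Its trace is a sum of commutators in $\mathcal K$, and their residues lie in $(\mathcal S-1)\mathcal F$ [8]. ∎

As usual, these densities may be trivial, for instance for linear systems. Replacing $\mathcal S$ by $\mathcal S^{-1}$ throughout gives the statements for Taylor series. Interchanging $\mathcal S$ and $\mathcal T$ gives those for the second lattice direction.

Unless stated otherwise, we assume from now on that there are no first integrals.

### 3.1 Modules, flows and slopes

A *module* is a left $\mathcal K$-space $M$ of dimension at most $k$, with an additive bijection $\mathcal T$ such that $\mathcal T(aw)=\mathcal T(a)\mathcal T(w)$. "Linear" means $\mathcal K$-linear. *Homomorphisms* are linear maps commuting with $\mathcal T$. A *flow* is an additive map $\nabla$ commuting with $\mathcal T$ such that
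$$\nabla(aw)=a\nabla w+X(a)w$$
for some $\mathbb C$-derivation $X$ of $\mathcal F$ commuting with the shifts. Endomorphisms are the flows with $X=0$.

Write the elements of $M_Q$ as $\mathbf a\,d\mathbf u$, with $\mathbf a$ a row. The endomorphisms of $M_Q$ are the maps $\mathbf a\mapsto\mathbf a\mathfrak R$ with $\mathfrak R$ satisfying (4). The Lie derivative along a symmetry is the flow $\nabla_{\mathbf F}:\mathbf a\mapsto X(\mathbf a)+\mathbf a\mathbf F_*$.

Modules have finite length, so the following standard facts apply [2].

- The Krull–Schmidt theorem holds.
- The endomorphism ring has nilpotent radical, and it is local if the module is indecomposable.
- Non-isomorphisms between indecomposable summands belong to this radical.

We also use the Harada–Sai lemma [5]: a composition of $2^k$ non-isomorphisms between indecomposable modules of length at most $k$ is zero.

Let $\Gamma=\frac1{k!}\mathbb Z$. A *norm* is a function $\deg:M\to\Gamma\cup\{-\infty\}$, finite except at $0$, such that
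$$\deg(aw)=\operatorname{ord}a+\deg w,\qquad \deg(w+w')\le\max(\deg w,\deg w').$$
Since $\mathcal K$ is complete and discretely valued, every norm has an orthogonal basis, meaning that $\deg\sum a_ie_i=\max\deg(a_ie_i)$. Any two norms differ by a bounded amount. Put $\operatorname{gr}_dM=M_{\le d}/M_{<d}$. The $\mathcal F$-dimensions of these spaces for $0\le d<1$ add up to $\dim M$.

For an additive map $\phi$ let
$$\deg\phi=\sup_{w\ne0}(\deg\phi w-\deg w),\qquad \nu(\phi)=\lim_{j\to\infty}\frac{\deg\phi^j}{j}.$$
The speed $\nu(\phi)$ does not depend on the norm. If $\deg\phi\le d$, the *symbol* of $\phi$ in degree $d$ is the induced map $\operatorname{gr}_\bullet M\to\operatorname{gr}_{\bullet+d}M$. A *dilation* of degree $d$ is a bijection raising all degrees by exactly $d$.

For the norm $\deg(\mathbf a\,d\mathbf u)=\operatorname{ord}\mathbf a$, the Leibniz rule gives
$$\operatorname{ord}(X^j\mathbf u)_*\le\deg\nabla_{\mathbf F}^j\le\max_{0\le i\le j}\operatorname{ord}(X^i\mathbf u)_* .$$
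Thus $\nu(\mathbf F)=\nu(\nabla_{\mathbf F})$ whenever either is positive.

**Lemma 1.** *Let $\phi$ be $\mathcal T^{\pm1}$, a non-nilpotent endomorphism, or a flow of positive speed on $M\neq0$. Put $\nu=\nu(\phi)$.*

*(a) We have $\nu\in\Gamma$, and*
$$\deg_\phi w=\max_{0\le j<k}(\deg\phi^jw-j\nu)$$
*is a norm for which $\phi$ has degree at most $\nu$.*

*(b) There is a decomposition $M=M'\oplus M''$ into $\mathcal K$-subspaces such that $M'\ne0$, $\phi$ is a dilation of degree $\nu$ on $M'$ for $\deg_\phi$, and $\nu(\phi|_{M''})<\nu$. Both summands are preserved by every additive map of finite degree commuting with $\phi$ and $\mathcal S$.*

*Proof.* (a) For $w\ne0$ let $\phi^lw=\sum_{i<l}a_i\phi^iw$ be the first linear relation among its iterates. Let $V$ be their span, and put
$$\nu_w=\max_{i<l}\frac{\operatorname{ord}a_i}{l-i}. \tag{5}$$
Suppose that $\nu_w$ is finite, and positive if $\phi$ is a flow with $X\ne0$. Declare the vectors $\phi^iw$, $i<l$, orthogonal with degrees $i\nu_w$. Then $\deg\phi|_V\le\nu_w$, and the $l$-th power of its symbol is non-zero. A nilpotent semilinear map in dimension $l$ has zero $l$-th power, so $\nu(\phi|_V)=\nu_w$. In the remaining cases $\phi|_V$ is nilpotent, or it is a flow of degree at most zero when these vectors are given degree zero.

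Finitely many such $V$ span $M$. Hence $\nu=\max_w\nu_w\in\Gamma$, and always $\operatorname{ord}a_i\le(l-i)\nu$. Applying $\phi^{k-l}$ to the relation gives $\deg\phi^kw-k\nu\le\deg_\phi w$, so $\deg_\phi\phi w\le\deg_\phi w+\nu$. Semilinearity or the Leibniz rule gives $\deg_\phi(aw)\le\operatorname{ord}a+\deg_\phi w$. Using $a^{-1}$ gives equality.

(b) Use $\deg_\phi$. Write $\nu=r/s$ with $s>0$, and put $\psi=\mathcal S^{-r}\phi^s$. This map is semilinear on each finite-dimensional space $\operatorname{gr}_dM$. By Fitting's lemma that space splits into a part where $\psi$ is bijective and a part where it is nilpotent.

Such splittings of abelian groups are unique and are inherited by extensions. They therefore exist compatibly in all $M_{\le d}/M_{\le d'}$. In the limit we get closed subgroups with $M=M'\oplus M''$ and projections of degree at most zero. Here $\psi$ is a degree-preserving bijection of $M'$, and $\psi^k$ lowers degrees on $M''$. This gives the assertions on degrees and speeds, and it forces $M'\ne0$.

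The group $M''$ consists of the vectors with $\psi^jw\to0$. The group $M'$ consists of those having a bounded sequence of successive $\psi$-preimages. These descriptions give invariance under commuting maps, including $\mathcal S^{\pm1}$. For semilinear $\phi$ they also give invariance under $\mathcal F$.

For a flow, choose $0\le\nu''<\nu$ with $\deg\phi^j|_{M''}\le j\nu''+O(1)$. For $f\in\mathcal F$ we have
$$\phi^jf=\sum_i\binom jiX^i(f)\,\phi^{j-i},\qquad f\phi^j=\sum_i(-1)^i\binom ji\phi^{j-i}X^i(f).$$
The first identity shows that $fM''\subset M''$. Apply the second to $\phi^{-j}w$, where $w\in M'$. The $M''$-component of $fw$ then has degree at most $j(\nu''-\nu)+O(1)$ for every $j$, so it vanishes. Being closed, both groups are $\mathcal K$-subspaces. ∎

Repeated use of Lemma 1 with $\phi=\mathcal T$ gives $M=\bigoplus_\mu M_\mu$, where $\mathcal T$ is a dilation of degree $\mu$ for some norm on $M_\mu$. We call $\mu$ a *slope* and such a norm *invariant*. All flows preserve this decomposition. Submodules and quotients of $M_\mu$ inherit invariant norms.

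A flow of speed $\nu>0$ is *pure* if $M''=0$, that is, if it is a dilation for some norm. We record three consequences of Lemma 1.

- On an indecomposable module, every flow $\nabla$ of positive speed is pure. The norm $\deg_\nabla$ is invariant if $\deg$ is.
- A pure flow induces pure flows of the same speed on non-zero stable subquotients.
- A flow which is pure of speed $\nu$ on all the quotients of a stable flag is pure of speed $\nu$. Indeed, each non-zero summand in Lemma 1(b) shares a non-zero subquotient with one of them.

Now let $M$ and $N$ have invariant norms of the same slope. For an additive map $R:M\to N$ put
$$\theta R=\mathcal TR\mathcal T^{-1},\qquad \Delta R=\theta R-R .$$
Then $\theta$ preserves degrees, and $\Delta(RY)=\theta(R)\Delta Y+\Delta(R)Y$.

The *linear part* $L$ of a flow $\nabla$ is the linear map agreeing with it on a chosen orthogonal basis. Since $\Delta\nabla=0$,
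$$\deg(\nabla-L)\le0,\qquad\deg\Delta L\le0. \tag{6}$$
We call a module *recursive* if each of its indecomposable summands has an endomorphism of positive speed.

**Lemma 2.** *The following hold for linear maps $M\to N$.*

*(a) The $\theta$-fixed symbols of each degree form a $\mathbb C$-space of dimension at most $\dim M\dim N$.*

*(b) For all $a$ and $q$ there is $p$ such that, if $\deg R\le a$ and $\deg\Delta R\le-p$, then $\deg(R-R')\le-q$ for some homomorphism $R'$.*

*(c) If $M$ is recursive, there is $c$ such that every $R$ satisfies $\deg(R-R')\le\deg\Delta R+c$ for some homomorphism $R'$.*

*Proof.* (a) Let the slope be $r/s$, and put $\mathcal U=\mathcal S^{-r}\mathcal T^s$. A symbol is determined by its restrictions to the $\operatorname{gr}_dM$ with $0\le d<1$. These lie in an $\mathcal F$-space of dimension at most $\dim M\dim N$, on which conjugation by $\mathcal U$ acts semilinearly. Fixed vectors which are independent over the fixed field of $\mathcal U$ are independent over $\mathcal F$, as one sees from a shortest relation. That fixed field is $\mathbb C$. This is our only use of the absence of first integrals.

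(b) For $p\ge q$, let $V_{p,q}$ be the space of such maps $R$ modulo maps of degree at most $-q$. The leading symbol of a non-zero class is $\theta$-fixed, so $V_{p,q}$ is finite-dimensional. As $p$ grows, it decreases and stabilises at some $V_q$. The truncations $V_{q'}\to V_q$, $q'>q$, are surjective. Every element of $V_q$ thus lifts to a compatible sequence, whose limit satisfies $\Delta R'=0$.

(c) Changing norms only changes $c$. So we may assume that $M$ has an automorphism $\Lambda$ which is a dilation of degree $d>0$. Take $p$ from (b) for $a=d$ and $q=0$. Suppose that $\Delta R\ne0$ and $\deg R\ge\deg\Delta R+d+p$. Choose $j$ with $0<\deg R\Lambda^j\le d$ and apply (b) to $R\Lambda^j$. This gives a homomorphism with the same leading symbol as $R$. Subtract it and repeat. Since $\Delta R$ is unchanged, the process stops, and $c=d+p$ works. ∎

### 3.2 First case: bounded defect

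The *defect* of a flow is $\deg\nabla-\nu(\nabla)$. We say that a symbol of degree $d$ has *precision* $p$ if it is the symbol of a linear map $R$ with $\deg R\le d$ and $\deg\Delta R\le d-p$.

**Lemma 3.** *Let a flow $\nabla$ be a dilation of degree $\nu>0$ for an invariant norm, with symbol $x$. Suppose that for every $p$ some positive power of $x$ has precision $p$. Then $x$ is the symbol of an endomorphism.*

*Proof.* By (6), $x$ has precision $\nu$. Suppose that $R$ realises a precision $p\in\Gamma$, $p>0$. Let $\varepsilon$ be the symbol of $\Delta R$ in degree $\nu-p$.

Call a symbol of degree $d$ *removable* if it is the symbol of $\Delta Y$ for a linear $Y$ with $\deg\Delta Y\le d$ and $\deg Y<d+p$. Removable symbols form a $\mathbb C$-space in each degree. They are closed under multiplication by $x^{\pm1}$ on either side. To see this, multiply $Y$ by $R^{\pm1}$ and use $\deg\Delta(R^{\pm1})\le\pm\nu-p$.

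The commutator $[\nabla,R]$ is linear. Its degree is less than $2\nu$, because both factors have symbol $x$. Moreover $\Delta[\nabla,R]=[\nabla,\Delta R]$. Hence $x\varepsilon-\varepsilon x$ is removable.

Choose $j$ such that $x^j$ has a precision greater than $p$, realised by $R'$. Taking $Y=R^j-R'$ shows that $\sum_{i<j}x^i\varepsilon x^{j-1-i}$ is removable. By the previous paragraph so is $jx^{j-1}\varepsilon$, and therefore so is $\varepsilon$.

Thus there is a linear $Y$ with $\deg Y<\nu$ and $\deg\Delta(R-Y)<\nu-p$. By induction $x$ has every precision. Lemma 2(b), with $a=\nu$ and $q=0$, finishes the proof. ∎

**Lemma 4.** *If an indecomposable module carries flows $\nabla_i$ of bounded defect and speeds $\nu_i\to\infty$, then it is recursive.*

*Proof.* Fix an invariant norm and put $\deg_i=\deg_{\nabla_i}$. By Lemma 1(a), $\deg\le\deg_i\le\deg+c$ with $c$ independent of $i$. The degrees of a map for $\deg$ and $\deg_i$ therefore differ by at most $c$.

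Let $L_i$ be the linear part of $\nabla_i$ for $\deg_i$. It is a dilation for that norm, and (6) gives
$$\deg L_i^j\le j\nu_i+c,\qquad\deg\Delta(L_i^j)\le(j-1)\nu_i+c\qquad(j\in\mathbb Z).$$
For $\nu_l\ge\nu_i$, choose positive integers $s,t$ with $s\nu_i=t\nu_l$, and put $h=L_i^sL_l^{-t}$. Then
$$\deg h\le2c,\qquad \deg\Delta h\le2c-\nu_i .$$
Fix $i$ so large that Lemma 2(b) applies with $a=2c$ and $q=2c+1$. This choice does not depend on $l$. We get an endomorphism $h'$ with $\deg(h-h')\le-2c-1$. The map $R'=h'L_l^t$ then satisfies
$$\deg_i(R'-L_i^s)\le s\nu_i-1,\qquad\deg_i\Delta R'\le s\nu_i-\nu_l+4c .$$
So the $s$-th power of the symbol of $\nabla_i$ has precision $\nu_l-4c$ for $\deg_i$. Since $\nu_l$ can be arbitrarily large, Lemma 3 gives an endomorphism of speed $\nu_i$. ∎

### 3.3 Second case: unbounded defect

When the defect is unbounded, nilpotent terms of much higher order hide the terms that determine the speed. We shall remove them by subtracting endomorphisms. The next lemma tells us when enough has been removed.

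**Lemma 5.** *An indecomposable module $M$ with an invariant norm has a submodule $W\ne0$, preserved by all flows, with the following property. If $\nabla_i$ are flows with $\deg\nabla_i\to\infty$ and $\deg\nabla_i-\deg(\nabla_i|_W)$ bounded, then a subsequence has bounded defect.*

*Proof.* **Step 1: a limit module.** Fix a non-principal ultrafilter on $\mathbb N$. Limits and the words "almost all" refer to it. Let $M^*$ consist of the sequences in $M$ with degrees bounded above, modulo those whose degrees tend to $-\infty$. Taking coefficients in a basis identifies $M^*$ with a space of dimension $\dim M$ over $\mathcal K^*=\mathcal F^*((\mathcal S^{-1}))$, where $\mathcal F^*$ is the ultrapower of $\mathcal F$. The map $\mathcal T$ and all flows act on $M^*$ termwise.

The module $M^*$ is indecomposable. Otherwise, represent a non-trivial idempotent by a sequence of linear maps and apply Lemma 2(b). This gives endomorphisms $e$ of $M$ with
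$$0\le\deg e\le a,\qquad\deg(1-e)\ge0,$$
where $a$ is fixed and $z=e^2-e$ has arbitrarily negative degree. The substitution $e\mapsto e+(1-2e)z$ replaces $z$ by $z^2(4z-3)$. Once $\deg z<-a$, its iterates converge to an idempotent differing from $e$ by a map of negative degree. That idempotent is neither $0$ nor $1$, a contradiction.

**Step 2: singular limits.** Let $G_i$ be linear maps and $N_i$ integers such that $\deg G_i-N_i$ is bounded above and $\deg\Delta G_i-N_i\to-\infty$. We call the map $g=(\mathcal S^{-N_i}G_i)$ of $M^*$ a *limit*. It commutes with $\mathcal T$, and it is semilinear for the automorphism of $\mathcal K^*$ induced by $(\mathcal S^{-N_i})$. Let $J$ be the set of non-bijective limits.

Twisting the scalars turns limits into homomorphisms between indecomposable modules of length at most $k$. By the Harada–Sai lemma, any product of $l=2^k$ elements of $J$ vanishes. In particular, $J$ has a non-zero common kernel in $M^*$.

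Let $\nabla$ be a flow, and write $Dg=[\nabla,g]$. This is a limit with the same $N_i$. We claim that $DJ\subset J$. For $g\in J$ we have
$$0=D^l(g^l)=l!\,(Dg)^l+(\text{products with an undifferentiated factor }g).$$
If $Dg$ were bijective, composing with $(Dg)^{-l}$ would express $l!$ as a sum of non-units of the local ring $\operatorname{End}M^*$. This proves the claim.

Regard $M\subset M^*$ as the constant sequences, and put
$$W=\{w\in M:\ Jw=0\}.$$
It is a submodule. Every flow preserves it, since $g\nabla w=\nabla gw-(Dg)w$.

**Step 3: $W$ is non-zero.** Let $\mathcal N_p$ be the set of non-zero linear maps $G$ such that $\deg\Delta G\le\deg G-p$ and
$$\deg Gw\le\deg w+\deg G-p\quad\text{for some }w\ne0 .$$
For positive integers $p,q$ put
$$K_{p,q}=\{w\in M_{\le0}:\ \deg Gw\le\deg G-q\ \text{ for all }G\in\mathcal N_p\}.$$
This is an $\mathcal F[[\mathcal S^{-1}]]$-submodule containing $M_{\le-q}$, and $M_{\le0}/M_{\le-q}$ has length at most $kq$. Hence $K_{p,q}$ is cut out by at most $kq$ elements of $\mathcal N_p$. It increases with $p$ and stabilises at some $K_q$.

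Suppose that $K_q\subset M_{\le-1}$. For each $p$ choose $kq$ elements $G_{p,s}\in\mathcal N_p$ cutting out $K_{p,q}$, allowing repetitions. Their limits in $p$, normalised by $\lceil\deg G_{p,s}\rceil$, lie in $J$. But every $w$ with $-1<\deg w\le0$ satisfies $\deg G_{p,s}w>\deg G_{p,s}-q$ for some $s$. These finitely many limits therefore have zero common kernel, contradicting Step 2.

Thus the decreasing modules $K_q$ all have non-zero image in $M_{\le0}/M_{\le-1}$. For each $r$, their images in $M_{\le0}/M_{\le-r}$ stabilise. The stable images form a surjective inverse system, so there is a non-zero $w\in\bigcap_qK_q$.

If $g\in J$ is non-zero, then for every $p$ almost all of its $G_i$ belong to $\mathcal N_p$. Hence $gw=0$, and so $w\in W$.

**Step 4: the defect.** Let $L_i$ be the linear parts of the given flows, and put $N_i=\lceil\deg\nabla_i\rceil$. By (6) they define a limit $g$. The degree of $L_i|_W$ is at least $N_i-O(1)$, and it is attained on a fixed orthogonal basis of $W$. So $gW\ne0$, and $g$ is bijective.

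Consequently there is $c$ such that $\deg L_iw\ge\deg w+N_i-c$ for all $w$ and almost all $i$. Otherwise normalised minimising vectors would define a non-zero element of $\ker g$. For large $i$ the same inequality holds for $\nabla_i$, by (6). Therefore $\nu(\nabla_i)\ge N_i-c$ for infinitely many $i$. ∎

The quotient $M/W$ may be decomposable, and flows need not preserve its summands. The next lemma handles this.

**Lemma 6.** *Let $\nabla$ be a pure flow of speed $\nu>0$ on $M$. If an indecomposable summand $N$ of $M$ is not recursive, then $N$ carries a flow of speed $\nu$.*

*Proof.* We first show that $\operatorname{End}N$ is the sum of $\mathbb C$ and its radical. By Lemma 1, an automorphism $h$ of $N$ is a dilation for some invariant norm. Neither $h$ nor $h^{-1}$ has positive speed, so the degree of this dilation is zero. By Lemma 2(a) its symbol is algebraic over $\mathbb C$. Thus $h-\lambda$ has a non-invertible symbol in degree zero for some $\lambda\in\mathbb C$.

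If $h-\lambda$ were an automorphism, it would also have speed zero. Since its degree is at most zero, Lemma 1 would make it a dilation for the same norm, which is impossible. So $h-\lambda$ lies in the radical.

Next let $\mathcal J$ be the radical of $\operatorname{End}M$, with $\mathcal J^l=0$, and let $D=[\nabla,\cdot\,]$. For $a_i\in\mathcal J$,
$$0=D^l(a_1\cdots a_l)\equiv l!\,Da_1\cdots Da_l\pmod{\mathcal J}.$$
The ideal $\mathcal J+D\mathcal J$ is therefore nilpotent, so $D\mathcal J\subset\mathcal J$. Hence $\nabla$ preserves the flag $\mathcal J^iM$. Adding an element of $\mathcal J$ does not change its action on the quotients of this flag, and so leaves it pure of speed $\nu$.

Write $M=N^{\oplus r}\oplus N'$, where $N'$ has no summand isomorphic to $N$. The diagonal blocks $\nabla_0$ on the first copy of $N$ and $\nabla'$ on $N'$ are flows. The difference $\nabla-(\nabla_0^{\oplus r}\oplus\nabla')$ is an endomorphism. Modulo $\mathcal J$, it is a constant $r\times r$ matrix $A$ acting on $N^{\oplus r}$. It follows that $\nabla_0^{\oplus r}+A$ has speed $\nu$. Since $A$ commutes with $\nabla_0^{\oplus r}$ and has degree at most zero, $\nabla_0$ has speed $\nu$. ∎

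**Theorem 2.** *An indecomposable module carrying flows of unbounded speed is recursive.*

*Proof.* We use induction on the dimension. Let $\nabla_i$ be flows on $M$ with speeds $\nu_i\to\infty$, and take $W$ from Lemma 5.

If $M/W\neq0$, these flows induce pure flows of the same speeds on it. A non-recursive indecomposable summand of $M/W$ would carry flows of unbounded speed by Lemma 6, contrary to the induction hypothesis. Thus $M/W$ is recursive or zero.

Let $L_i$ be the linear parts of the flows, and fix a linear projection $P$ onto $W$. Put $d_i=\deg(\nabla_i|_W)\ge\nu_i$, so that $\deg L_iP\le d_i+O(1)$. The map $Y_i=L_i(1-P)$ vanishes on $W$, and (6) gives $\deg\Delta Y_i\le d_i+O(1)$.

Apply Lemma 2(c) to maps $M/W\to M$. It gives endomorphisms $Y_i'$ of $M$ which vanish on $W$ and satisfy $\deg(Y_i-Y_i')\le d_i+O(1)$. The flows
$$\nabla_i-Y_i'=(\nabla_i-L_i)+L_iP+(Y_i-Y_i')$$
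have degree at most $d_i+O(1)$, and their restrictions to $W$ have degree $d_i$. By Lemma 5 a subsequence has bounded defect, and hence speeds tending to infinity. Lemma 4 completes the induction. ∎

*Proof of Theorem 1.* Decompose each slope component of $M_Q$ into indecomposables. Let $M^+$ be the sum of the recursive ones, and let $\mathfrak P$ be the matrix of the projection onto $M^+$.

A symmetry of positive speed is pure on the non-zero summand $M'$ given by Lemma 1. By Krull–Schmidt, one fixed indecomposable summand $N$ of $M_Q$ is isomorphic to a summand of $M'$ for symmetries of arbitrarily large speed. Lemma 6 and Theorem 2 show that $N$ is recursive, so $M^+\ne0$. Take an endomorphism of positive speed on each summand of $M^+$, and zero on the other summands. This proves (a).

For (b), let $L$ be the linear part of $\nabla_{\mathbf F}$ for fixed orthogonal bases of the slope components. It differs from the map with matrix $\mathbf F_*$ by a map whose degree is bounded independently of $\mathbf F$. Apply (6) and Lemma 2(c) to $L|_{M^+}$, one slope at a time. Since matrices act on the right, this gives the estimate for $\mathfrak P\mathbf F_*$.

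A symmetry of positive order with invertible leading matrix is pure on all of $M_Q$. Under the assumption of (c), the argument for $N$ therefore applies to every summand. So $M^+=M_Q$, and the operator constructed in (a) is invertible. ∎

### 3.4 Slopes of multiplicity one

On a one-dimensional slope component the result is sharper, and it gives information about symmetries of low order. The slope $\mu$ is then an integer. Put $\mathcal U=\mathcal S^{-\mu}\mathcal T$. For a basis vector $\omega$, define the *multiplier* $\chi\in\mathcal F$ by $\mathcal U\omega=\chi\omega+{}$terms of lower degree.

**Proposition 1.** *Let $M$ be a module of dimension one.*

*(a) If a flow with derivation $X$ has degree at most zero, then*
$$X(\chi)/\chi\in(\mathcal U-1)\mathcal F. \tag{7}$$

*(b) If $M$ carries flows of unbounded speed, then every flow is the sum of an endomorphism and a flow of degree at most zero. Hence (7) holds for every flow.*

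*Proof.* (a) Write $\nabla\omega=\eta\omega+\cdots$ with $\eta\in\mathcal F$. The leading term of $\nabla\mathcal U\omega=\mathcal U\nabla\omega$ is $X(\chi)+\chi\eta=\mathcal U(\eta)\chi$.

(b) In dimension one, every flow of positive degree is a dilation. Let $x$ and $y$ be the symbols of flows of positive degrees $d$ and $N$. By Lemma 2(a), $x^Ny^{-d}$ is a constant. By (6), $x^N$ therefore has precision $N$. As $N$ can be arbitrarily large, Lemma 3 gives an endomorphism with symbol $x$. Subtract it and repeat. ∎

#### 3.4.1 First example

For scalar equations no assumption on first integrals is needed.

**Corollary 2.** *Suppose that an equation from Section 2.4.1 has symmetries of arbitrarily high order. Then it has a formal recursion operator whose order is the greatest common divisor of the positive orders of its symmetries.*

*Proof.* The only slope is zero, so Lemma 2 needs only the absence of non-constant $\mathcal T$-invariants. If there are none, Proposition 1 gives a formal recursion operator with the same order as any given symmetry of positive order. Products of these operators and their inverses realise the greatest common divisor.

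Suppose instead that $\mathcal T(I)=I$ with $I$ non-constant. If $u_{0,j}$ with $j>0$ maximal occurred in $I$, then $u_{0,j+1}$ would occur in $\mathcal T(I)$. The same argument with $\mathcal T^{-1}$ excludes $j<0$. Hence $I$ depends only on the $u_{i,0}$, and $I_*\ne0$. Since $\mathcal T(I_*)\Phi=I_*$, the first order series $I_*^{-1}\mathcal SI_*$ satisfies (4), and so do its powers. ∎

In particular, an equation with a hierarchy and one first order symmetry satisfies all the first order conditions of [8], however sparse the hierarchy is.

#### 3.4.2 Second example

For system (2) put $\omega=(\mathcal S-1)^{-1}du$. The first equation gives $dv=(\mathcal T-1)\omega$, so $\omega$ and $\mathcal T\omega$ form a basis of $M_Q$. The logarithmic differential of $u/u_{-1,0}=v/v_{0,-1}$ gives
$$\frac1v\,\mathcal T\omega+\frac1{v_{0,-1}}\,\mathcal T^{-1}\omega=\Big(\frac1u\,\mathcal S+\text{terms of order}\le0\Big)\omega .$$
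By (5), both $\mathcal T$ and $\mathcal T^{-1}$ have speed one. Thus $M_Q=M_1\oplus M_{-1}$ with one-dimensional summands. For the components of $\omega$ the multipliers are
$$\chi_1=\mathcal S^{-1}(v/u)\quad(\mathcal U=\mathcal S^{-1}\mathcal T),\qquad\chi_{-1}=u_{0,1}/v\quad(\mathcal U=\mathcal{ST}).$$

We first check that there are no first integrals. Consider the order of vanishing in $\epsilon$ under the substitution $v_{i,0}\mapsto\epsilon v_{i,0}$. Both shifts preserve this valuation, because to leading order $\mathcal T$ is the birational map
$$u\mapsto u+\gamma,\qquad v\mapsto v\,\frac{u+\gamma}{u_{-1,0}+\gamma}.$$
The multipliers have valuations $\pm1$.

A non-trivial shift fixing a non-zero vector of $M_{\pm1}$ must preserve degrees, so it is a power $\mathcal U^j$. We may take $j>0$. The leading term of the vector would give
$$\mathcal U^j(f)\,\mathcal U^{j-1}(\chi)\cdots\mathcal U(\chi)\,\chi=f$$
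for some $f\ne0$, which the valuation excludes. Since $\Omega$ embeds in $M_Q$, the differential of a first integral would supply such a vector. Hence there is no first integral.

Now test (7) on $M_1$ with the symmetry (3). Modulo $(\mathcal U-1)\mathcal F$ the shifts $\mathcal S$ and $\mathcal T$ coincide, so
$$X\log\frac vu=(\mathcal T-\mathcal S^{-1})u-(\mathcal S-\mathcal T^{-1})v\equiv(1+\mathcal T^{-1})\big((\mathcal T-1)u-(\mathcal S-1)v\big)=2\gamma .$$
Moreover $1\notin(\mathcal U-1)\mathcal F$, since $\mathcal Uh=h+1$ would make $dh$ a non-zero fixed vector. Condition (7) therefore holds exactly when $\gamma=0$.

For $\gamma\ne0$, Proposition 1 shows that (3) has positive speed on $M_1$, while the speeds of all flows on $M_1$ are bounded. In particular $M_1$ has no endomorphism of positive speed, since its powers would have unbounded speed. Thus one flow of positive speed does not suffice in Theorem 2. This obstruction concerns autonomous symmetries only.

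## 4 Conclusions

We have shown that, for regular quad systems without first integrals, the existence of a formal recursion operator follows from the existence of symmetries of unbounded speed. The slope decomposition treats all patterns of singular Jacobians together. Theorem 1(b) also justifies using the integrability conditions as determining equations for symmetries of high order, on the summand selected by $\mathfrak P$.

Several questions remain. The proof gives no general bound on the order of the operator, although Proposition 1 controls it on slopes of multiplicity one. Systems with first integrals are covered only in the scalar case. Hierarchies of unbounded order but bounded speed are not covered. It would also be useful to know when the formal operator can be chosen to be a ratio of difference operators.
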